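\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\mut}{Mut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rk}{rk}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\der}{\mathcal{D}^b}
\newcommand{\Tc}{T_{\mathrm{can}}}
\newcommand{\Ts}{T_{\mathrm{sq}}}

\begin{document}

\title[Finiteness of maximal green sequences]{On the finiteness of maximal green sequences for weighted projective lines}
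\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be a weighted projective line with weights $p_1\geq p_2\geq p_3\geq\cdots$. The quivers of the cluster-tilting objects of its cluster category form one mutation class. Fu and Geng showed that some quiver in this class has a maximal green sequence. We prove that infinitely many do if and only if $\X$ is wild and $1/p_1+1/p_2+1/p_3\leq 1$. Furthermore, this inequality holds if and only if some quiver in the class has infinitely many maximal green sequences.
\end{abstract}

\maketitle

\section{Introduction}

A maximal green sequence, in the sense of Keller \cite{Keller}, is a directed path from the source to the sink of the oriented exchange graph of a quiver. Its uses in Donaldson--Thomas theory and for bases of cluster algebras are surveyed in \cite{survey}. Muller \cite{Muller} found that mutation can destroy the existence of such a sequence, and Mills \cite{Mills} proved that this never happens in finite mutation type.

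Two finiteness questions have been raised. The first is whether only finitely many quivers in a mutation class have a maximal green sequence. Lawson and Mills \cite{LM} proved this in rank three and recorded the general case as open. The second is whether a given quiver has only finitely many maximal green sequences. This holds for tame acyclic quivers and for acyclic quivers with three vertices \cite{BDP}, and for all quivers mutation-equivalent to a tame acyclic one \cite{BHIT}. String algebras are treated in \cite{GS}.

Let $\X$ be a weighted projective line with weights $p_1\geq p_2\geq p_3\geq\cdots$. The quivers $Q_T$ of the basic cluster-tilting objects $T$ of its cluster category form a single mutation class \cite{BKL,FG1}, which we denote by $\mut(\X)$. Fu and Geng \cite[Theorem 4.3]{FG2} proved that at least one quiver in $\mut(\X)$ has a maximal green sequence, and that all of them have one exactly when $\X$ is not wild.

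We answer both finiteness questions for every $\X$ (Theorem \ref{t:main}). The answer is governed by
\[
\sigma(\X)=\frac1{p_1}+\frac1{p_2}+\frac1{p_3}.
\]
If $\sigma(\X)>1$, the whole class $\mut(\X)$ carries only finitely many maximal green sequences. For instance, for the wild type $(2,2,2,2,2)$, all but finitely many quivers have none. If $\sigma(\X)\leq1$, a single quiver already has infinitely many. If in addition $\X$ is wild, then infinitely many quivers in $\mut(\X)$ have a maximal green sequence. So both questions have a negative answer in general, the second one even for the mutation-finite types $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$. We know of no earlier counterexample to either.

Section \ref{s:pre} gathers the tilting theory that we use. In Section \ref{s:crit} we characterize the maximal green sequences of any $Q_T$ as the paths from $T$ to $\tau T$ with a prescribed number of descents. Section \ref{s:long} constructs arbitrarily long sequences. Section \ref{s:main} establishes the finiteness statements and concludes with the main theorem.

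\subsection*{Conventions}
The ground field $K$ is algebraically closed. Quivers are counted up to isomorphism, and tilting objects are basic. We append weights equal to $1$ if there are fewer than three. The suspension functor is $\Sigma$, and $[y]_+=\max(y,0)$.

\section{Preliminaries}\label{s:pre}

\subsection{Weighted projective lines}
We use the notation of \cite{FG2} and refer to \cite{GL1,Meltzer} for the following facts. The line bundles are the $\cO(\vec y)$, where $\vec y$ lies in the abelian group generated by the $\vec x_i$ with $p_i\vec x_i=\vec c$. The Auslander--Reiten translation $\tau$ is the twist by
\[
\vec\omega=\sum_i(p_i-1)\vec x_i-2\vec c.
\]
If $\Hom(\cO,\cO(\vec y))=0$, then $\vec y\leq\vec c+\vec\omega$, that is, $\vec c+\vec\omega-\vec y$ is a sum of generators.

The group $K_0(\X)$ has rank $n=2+\sum(p_i-1)$. Let $\langle-,-\rangle$ be its Euler form and $q$ the associated quadratic form. A vector $d$ in the radical of $q$ satisfies $\langle d,-\rangle=-\langle-,d\rangle$. The class $\delta$ of an ordinary simple sheaf is radical, and $\langle E,\delta\rangle=\rk E$. On real classes of rank zero, $q$ is nonnegative and vanishes only on $\mathbb R\delta$. If $\X$ is not tubular, the radical is $\Z\delta$.

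Let $S_i^{[j]}$ be the indecomposable sheaf of length $j$ at the $i$-th weighted point which is a quotient of $\cO$. We have the tilting sheaves
\[
\Tc=\bigoplus_{0\leq\vec y\leq\vec c}\cO(\vec y),\qquad
\Ts=\cO\oplus\cO(\vec c)\oplus\bigoplus_i\bigoplus_{j=1}^{p_i-1}S_i^{[j]}.
\]
Their twists are written $\Tc(\vec y)$ and $\Ts(\vec y)$.

Suppose that $\X$ is tubular, and put $p=p_1$. Normalize the degree by $\deg\cO=0$ and $\deg\cO(\vec x_i)=p/p_i$. Then $\tau^p=1$, and $\tau$ preserves rank and degree. Indecomposable sheaves are semistable, and those of a given slope form a family of orthogonal tubes. The form $q$ is positive semidefinite with radical of rank two. Its primitive radical vectors are, up to sign, the classes of the quasi-simple sheaves in homogeneous tubes. The autoequivalences of $\der(\coh\X)$ induce all of $\mathrm{SL}_2(\Z)$ on $(\deg,\rk)$. Finally, the Riemann--Roch formula reads
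\begin{equation}\label{e:RR}
\sum_{j=0}^{p-1}\langle\tau^jY,Z\rangle=\Delta(Y,Z):=\rk Y\deg Z-\deg Y\rk Z.
\end{equation}

\subsection{Tilting objects and their quivers}
Let $T$ be a tilting object of a hereditary category $\cH$. Its torsion class is $\Fac T=\{N:\Ext^1(T,N)=0\}$, and the Ext-projectives of this class form $\add T$. Since $\cH$ is hereditary,
\begin{equation}\label{e:sub}
\text{a subobject of an object of $\add T$ which lies in $\Fac T$ belongs to $\add T$.}
\end{equation}
The algebra $A=\End_\cH T$ has global dimension at most two, and its quiver is acyclic. We regard $\md A$ as a subcategory of $\der(\cH)$. Its objects are the $N_0\oplus\Sigma N_1$ with $N_0\in\Fac T$, $N_1\in\cH$ and $\Hom(T,N_1)=0$.

The cluster category is $\der(\cH)/F$, where $F=\tau^{-1}\Sigma$. The quiver $Q_T$ of the endomorphism algebra of $T$ in it has no loops or $2$-cycles. It arises from the quiver of $A$ by adding one reversed arrow for each minimal relation \cite{BKL,BMRRT}.

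\begin{lemma}\label{l:cartan}
A family of tilting objects with at most $n$ summands gives finitely many quivers $Q_T$ if and only if $\dim\End_\cH T$ is bounded. For tilting sheaves on a wild weighted projective line, this implies that $\rk T$ is bounded.
\end{lemma}
\begin{proof}
The entries of the inverse Cartan matrix of $A$ are bounded in terms of $Q_T$. Conversely, its skew-symmetrization is the exchange matrix of $Q_T$. In the wild case the ranks of the summands form the dimension vector of $\delta$. This vector generates the radical, so the Cartan matrix determines it.
\end{proof}

A \emph{path} is a sequence of tilting objects in which each step replaces one indecomposable summand $X$ by another one, $X^*$. Exactly one of $\Ext^1(X^*,X)$ and $\Ext^1(X,X^*)$ is nonzero, and it has dimension one \cite{BMRRT,HU}. We call the step an \emph{ascent} in the first case and a \emph{descent} in the second. An ascent comes with an exact sequence $0\to X\to E\to X^*\to0$, where $E$ is a sum of common summands. It makes $\Fac T$ smaller and removes $X$ from it. We write $T\nearrow T'$ if a path of ascents leads from $T$ to $T'$.

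\subsection{Perpendicular categories}\label{ss:perp}
Let $U$ be a rigid sheaf and $U^\perp=\{N:\Hom(U,N)=0=\Ext^1(U,N)\}$. By \cite{GL2,Hubner}, if $\rk U>0$, then $U^\perp$ is the module category of an acyclic quiver. If $\rk U=0$, it is a product of module categories of type $A$ and one category $\coh\X'$ with weights $p_i'\leq p_i$. We call the connected components of the categories $U^\perp$ \emph{blocks}.

Let $\bar T$ be the quotient of $T$ by the trace of $U$. Then $T\mapsto\bar T$ is a bijection from the tilting sheaves containing $U$ to the support tilting objects of $U^\perp$. It satisfies $\Fac\bar T=\Fac T\cap U^\perp$ and matches ascents with left mutations. This is Jasso's reduction \cite{Jasso}, applied over $\End\Tc(-m\vec c)$ for $m\gg0$. If an interval of support tilting modules is finite, its ends are joined by left mutations \cite[Theorem 2.35]{AIR}.

For an exceptional bundle $Y$, let $T^-(Y)$ and $T^+(Y)$ correspond to the projective generator of $Y^\perp$ and to $0$. Then
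\[
\Fac T^-(Y)=\{N:\Ext^1(Y,N)=0\},\qquad \Fac T^+(Y)=\Fac Y.
\]
The torsion-free class of $T^-(Y)$ is cogenerated by $\tau Y$. We have $T^-(\cO(\vec c))=\Tc$ and $T^+(\cO)=\Ts$. Since acyclic quivers have maximal green sequences \cite{BDP},
\begin{equation}\label{e:cross}
T^-(Y)\nearrow T^+(Y).
\end{equation}

\subsection{Maximal green sequences}
Let $\cC$ be the cluster category of $\coh\X$. Its cluster-tilting objects are the tilting sheaves, and $\Sigma=\tau$ in $\cC$. Consider a path $T=T_0,T_1,\dots,T_l$. Each step has two exchange triangles in $\cC$,
\begin{equation}\label{e:exch}
X\to E\to X^*\to\Sigma X,\qquad X^*\to E'\to X\to\Sigma X^*.
\end{equation}
The functor $\Hom_\cC(T,-)$ kills exactly one of the two connecting morphisms \cite{Palu}. The step is \emph{green} if it kills the first, and \emph{red} otherwise. The path is \emph{maximal green} if all steps are green and $T_l=\tau T$.

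The \emph{index} of an object $M$ with respect to $T$ is $[T^0]-[T^1]$, where $T^1\to T^0\to M\to\Sigma T^1$ is a triangle with $T^0,T^1\in\add T$. The index is additive on triangles whose connecting morphism is killed by $\Hom_\cC(T,-)$, and it determines rigid objects \cite{DK,Palu}. Since indices are $g$-vectors, the maximal green paths starting at $T$ correspond bijectively to the maximal green sequences of $Q_T$, with the same lengths (see \cite{survey}).

Put $\Lambda=\End_\cC T$. The triangle for $M=T_k$ gives a map $P^1\to P^0$ of projective $\Lambda$-modules. Let $\cT_k$, respectively $\cF_k$, consist of the $\Lambda$-modules $N$ for which $\Hom(P^0,N)\to\Hom(P^1,N)$ is surjective, respectively injective. These form a torsion pair, and a maximal green path gives a chain
\[
\md\Lambda=\cT_0\supset\cT_1\supset\dots\supset\cT_l=0
\]
by \cite{AIR}. By \cite{Jasso} and the absence of loops, $\cT_{k-1}\cap\cF_k$ is a wide subcategory equivalent to $\md K$. In particular its objects have no self-extensions.

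\section{Maximal green sequences and paths of tilting sheaves}\label{s:crit}

The following criterion uses the grading of $\cC$ by powers of $F$. Mutation in this graded setting was studied in \cite{BOW}.

\begin{theorem}\label{t:crit}
On every path of tilting sheaves from $T$ to $\tau T$,
\[
\#\{\text{descents}\}=n+\#\{\text{red steps}\}.
\]
Hence such a path is maximal green if and only if it has exactly $n$ descents.
\end{theorem}
\begin{proof}
Let $g$ be the index in $\der(\coh\X)$ with respect to the cluster-tilting subcategory $\add\{F^jT:j\in\Z\}$. It takes values in $\Z[z^{\pm1}]^n$, where $z$ acts as $F$. Put $\epsilon=0$ for an ascent and $\epsilon=1$ for a descent. By Serre duality, the triangles \eqref{e:exch} lift to
\[
X\to\tilde E\to F^\epsilon X^*\to\Sigma X,\qquad
X^*\to\tilde E'\to F^{1-\epsilon}X\to\Sigma X^*.
\]
The middle terms are sums of $F$-shifts of common summands. The index $g$ is additive on the first triangle if the step is green, and on the second if it is red.

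Consider the determinant of the matrix formed by the indices of the summands of $T_k$. A green step multiplies it by $-z^{-\epsilon}$, and a red step by $-z^{1-\epsilon}$. It starts at $1$. It ends at $\pm z^{-n}$, because $\tau T=F^{-1}\Sigma T$. Now compare exponents.
\end{proof}

We extend a maximal green path to all $k\in\Z$ by $T_{k+l}=\tau T_k$. By the theorem, any $l$ consecutive steps again form a maximal green path. This is the Rotation Lemma of \cite{BHIT} in our setting.

Part (1) below rests on the filtration of modules given by a maximal green sequence (see \cite{survey}). Part (2) is due to \cite{BHIT}.

\begin{lemma}\label{l:trap}
Let $T_0,\dots,T_l$ be a maximal green path and $0\leq k\leq l$.
\begin{enumerate}
\item A $\Lambda$-module with self-extensions has a nonzero proper submodule in $\cT_k$ or a nonzero proper quotient in $\cF_k$.
\item At every step, the object $E$ in \eqref{e:exch} is basic.
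\item If the first $k$ steps are ascents, then the pair $(S,S')=(T_0,T_k)$ has the following property.
\end{enumerate}
\begin{itemize}
\item[$(*)$] Every module $M$ with self-extensions over $A=\End_{\der}S$ fits into an exact sequence $0\to N\to M\to N'\to0$ of nonzero $A$-modules with $\Hom(S',\Sigma N)=0$ or $\Hom(S',N')=0$.
\end{itemize}
In particular, for this sequence, $\langle S',N\rangle\geq0$ or $\langle S',N'\rangle\leq0$.
\end{lemma}
\begin{proof}
(1) The module lies in no $\cT_{i-1}\cap\cF_i$. So for some $i$ its $\cT_i$-torsion part is nonzero and proper. If $k\leq i$, this submodule lies in $\cT_k$. If $k\geq i$, the quotient lies in $\cF_k$.

(2) By rotation it suffices to treat the first step. Then $\cF_1=\add S_X$, where $S_X$ is the simple module at $X$. If a summand $Z$ occurs twice in $E$, then $\dim\Ext^1(S_Z,S_X)\geq2$. A nonsplit extension of $S_Z$ by $S_X$ then has self-extensions and contradicts (1) for $k=1$.

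(3) By \eqref{e:sub} there is an exact sequence $0\to T^1\to T^0\to T_k\to0$ with $T^0,T^1\in\add T_0$. The algebra $A$ is a quotient of $\Lambda$. For an $A$-module $N$, the map defining $\cT_k$ and $\cF_k$ has kernel $\Hom(T_k,N)$ and cokernel $\Hom(T_k,\Sigma N)$. There are no morphisms from $T_k$ to other shifts of $N$. Apply (1).
\end{proof}

\section{The construction of long maximal green sequences}\label{s:long}

\begin{lemma}\label{l:moves}
Let $\X$ and $\vec y$ be arbitrary.
\begin{enumerate}
\item If $T$ contains $\cO(\vec y)\oplus\cO(\vec y+\vec c)$, then $T\nearrow\Ts(\vec y)$.
\item There is a path from $\Ts(\vec y)$ to $\Tc(\vec y-2\vec c)$ with $n$ descents.
\item If $p_i\geq2$, there is a path from $\Ts(\vec y)$ to $\Ts(\vec y+\vec x_i)$ with one descent.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\vec y=0$. The category $(\cO\oplus\cO(\vec c))^\perp$ is a product of module categories of type $A$, and $\Ts$ corresponds to its zero object. This gives (1).

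For $0\leq a<p_i$, the sheaf $\cO(a\vec x_i+m\vec c)\oplus S_i^{[j]}$ is rigid if $a+j<p_i$. The sum of two line bundles is rigid if their twists differ by an element between $-\vec c$ and $\vec c$. Hence all the replacements below give tilting sheaves.

For (2), replace $\cO(\vec c)$ by $\cO(-\vec c)$ and then $\cO$ by $\cO(-2\vec c)$. Next, for each $i$, replace $S_i^{[p_i-a]}$ by $\cO(a\vec x_i-2\vec c)$ for $a=1,\dots,p_i-1$. These are $n$ descents.

For (3), replace $S_i^{[p_i-1]}$ by $\cO(\vec x_i)$, which is a descent. Then replace $\cO$ by $\cO(\vec x_i+\vec c)$, which is an ascent, and apply (1).
\end{proof}

\begin{lemma}\label{l:interval}
Let $\X$ be tubular. Let $Y,Z$ be exceptional bundles such that $Y\oplus Z$ is rigid and $\Delta=\Delta(Y,Z)>0$.
\begin{enumerate}
\item If $Y$ embeds in $Z$ and $\Delta\rk Z<p\rk Y$, then $T^-(Y)\nearrow T^-(Z)$.
\item If $Z$ is a quotient of $Y$ and $\Delta\rk Y\leq p\rk Z$, then $T^+(Y)\nearrow T^+(Z)$.
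\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{e:sub}, $Y$ is a summand of $T^-(Z)$. By Section \ref{ss:perp}, it suffices to show that only finitely many exceptional $N\in Y^\perp$ are torsion-free for $T^-(Z)$. Such an $N$ is cogenerated by $\tau Z$, and $\Hom(Z,N)=0$. Therefore
\[
\rk N\leq\dim\Hom(N,\tau Z)\cdot\rk Z=-\langle Z,N\rangle\rk Z.
\]
On $K_0(Y^\perp)$ the form $q$ is semidefinite. Its radical has rank one and contains $h=\sum_{j=0}^{p-1}[\tau^jY]$. As $q(N)=1$, we have $[N]=mh+e$ with $e$ in a fixed finite set. By \eqref{e:RR}, $-\langle Z,h\rangle=\Delta$. Thus
\[
0\leq mp\rk Y+O(1)\leq m\Delta\rk Z+O(1).
\]
So $m$ is bounded, and there are finitely many $N$.

(2) The bundle $Z$ is Ext-projective in $\Fac Y$, so it is a summand of $T^+(Y)$. It suffices to show that $\Fac Y\cap Z^\perp$ contains only finitely many exceptional objects $N$.

For small $\varepsilon>0$, the function $\lambda=\rk+\varepsilon\deg$ is positive on the finitely many simple objects of $Y^\perp$. It also satisfies $\Delta\lambda(Y)<p\lambda(Z)$, because $Y$ has smaller slope than $Z$. The kernel of the epimorphism $\Hom(Y,N)\otimes Y\to N$ lies in $Y^\perp$. Hence $\lambda(N)\leq\langle Y,N\rangle\lambda(Y)$. Write $[N]=m\sum_{j=0}^{p-1}[\tau^jZ]+e$ as before. Then $m$ is bounded below, and
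\[
mp\lambda(Z)\leq m\Delta\lambda(Y)+O(1)
\]
bounds it above.
\end{proof}

Farey fractions are a standard tool for tubular mutation (see for example \cite{Geng}). We use those which approach the golden ratio $\varphi$. The construction succeeds for $p\geq3$ because $\varphi^2<3$.

\begin{proposition}\label{p:long}
If $\sigma(\X)\leq1$, then bundles of arbitrarily large rank occur as summands on maximal green paths starting at $\Ts$.
\end{proposition}
\begin{proof}
\noindent\textbf{Step 1: chains of bundles.}
Assume first that $\X$ has type $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$. Call a pair $(Y,Z)$ of exceptional bundles \emph{linked} if $\Delta(Y,Z)=1$ and $\Hom(Y,Z)\neq0$. For such a pair, comparison of slopes gives $\Ext^1(Y,\tau^jZ)=0=\Hom(\tau^jZ,Y)$ for all $j$. So by \eqref{e:RR},
\begin{equation}\label{e:link}
\dim\Hom(Y,\tau^jZ)=\begin{cases}1&\text{if }p\mid j,\\0&\text{otherwise.}\end{cases}
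\end{equation}
By Serre duality, $Y\oplus Z$ is rigid. Moreover, the only nonzero Hom or Ext space between $Y$ and $\tau^{-1}Z$ is $\Ext^1(\tau^{-1}Z,Y)\cong K$. Hence the middle term of the nonsplit sequence
\[
0\to Y\to W\to\tau^{-1}Z\to0
\]
is exceptional, and the pairs $(Y,W)$ and $(W,\tau^{-1}Z)$ are linked.

Given a sequence of bundles in which consecutive pairs are linked, we may therefore insert $W$ after $Y$ and apply $\tau^{-1}$ to all later terms. Start with $(\cO,\cO(\vec x_1))$, insert once, and then insert to the right of the new term. From then on, always insert between the two terms of largest rank. The ranks are
\[
(1,2,1),\quad(1,2,3,1),\quad(1,2,5,3,1),\quad(1,2,5,8,3,1),\quad(1,2,5,13,8,3,1),\ \dots
\]
After $r$ insertions we obtain a chain of linked pairs
\[
\cO\hookrightarrow\cdots\hookrightarrow W\twoheadrightarrow\cdots\twoheadrightarrow\cO(\vec y),
\qquad \vec y=\vec x_1-r\vec\omega,
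\]
where $\rk W\to\infty$ with $r$. Neighbouring ranks are Fibonacci numbers whose indices differ by at most two. Their ratio is less than $3$, except for the ratio $3$ at the last epimorphism.

\smallskip\noindent\textbf{Step 2: closing the path.}
Since $p\geq3$, Lemma \ref{l:interval} and \eqref{e:cross} give
\[
T^-(\cO)\nearrow T^-(W)\nearrow T^+(W)\nearrow T^+(\cO(\vec y))=\Ts(\vec y).
\]
By Lemma \ref{l:moves}(2), $n$ descents lead on to $\Tc(\vec y-2\vec c)=T^-(\cO(\vec y-\vec c))$.

Choose $r$ not divisible by $p$. Then $\Hom(\cO,\cO(\vec y))=0$ by \eqref{e:link}, so $\vec y-\vec c\leq\vec\omega$. Lemma \ref{l:interval}(1) applies to every inclusion $L\subset L(\vec x_i)$ of line bundles, since here $\Delta=p/p_i<p$. Hence
\[
T^-(\cO(\vec y-\vec c))\nearrow T^-(\cO(\vec\omega))=\tau T^-(\cO).
\]
The whole path has $n$ descents, so it is maximal green by Theorem \ref{t:crit}. After a rotation and a twist it starts at $\Ts$. It still contains a summand of rank $\rk W$.

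\smallskip\noindent\textbf{Step 3: arbitrary weights.}
If $\sigma(\X)\leq1$, there are $p_i'\leq p_i$ such that $(p_1',p_2',p_3')$ is one of the three types above and $p_i'=1$ for $i>3$. Let $U$ be the sum of the $S_i^{[j]}$ with $j\leq p_i-p_i'$. Then $U^\perp\cong\coh\X'$, where $\X'$ has weights $p_i'$. The inclusion preserves ranks and the normal forms of twists of $\cO$ \cite[Theorem 9.5]{GL2}. Let $n'$ be the rank of $K_0(\X')$.

The paths of Step 2 for $\X'$ lift to paths for $\X$ with $n'$ descents and the same bundle summands. They start at $\Ts$. They end at a tilting sheaf containing $\cO(\vec\omega')\oplus\cO(\vec\omega'+\vec c)$, where $\vec\omega'=\sum(p_i'-1)\vec x_i-2\vec c$. Now $\vec\omega-\vec\omega'=\sum(p_i-p_i')\vec x_i$ is a sum of $n-n'$ generators. By Lemma \ref{l:moves}(1) and (3), we reach $\tau\Ts$ with $n-n'$ further descents. Theorem \ref{t:crit} applies again.
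\end{proof}

\section{The finiteness and infiniteness of maximal green sequences}\label{s:main}

\subsection{Sequences of bounded length}
We first show that large arrow multiplicities on a short maximal green path would force indices to grow exponentially under $\tau$.

\begin{proposition}\label{p:length}
For every $\X$ and every $l$, only finitely many quivers in $\mut(\X)$ have a maximal green sequence of length $l$.
\end{proposition}
\begin{proof}
\noindent\textbf{Step 1: a recurrence.}
Take a maximal green path of length $l$, extended to $\Z$. Denote the objects of \eqref{e:exch} for the step from $T_{k-1}$ to $T_k$ by $X_k,X_k^*,E_k,E_k'$. Identify the split Grothendieck groups of all $\add T_k$ with one lattice $V$ by the rule $[X_k]+[X_k^*]=[E_k]$. For $j\leq k\leq j+l$, the class of an object of $\add T_k$ is then its index with respect to $T_j$.

Let $\beta_k\in V^*$ be the coefficient of $X_k$ in the basis given by $T_{k-1}$. Since $\tau Z$ has index $-[Z]$ for $Z\in\add T_{k-1}$, we have $\beta_{k+l}=-\beta_k$. Every vertex is mutated in one period, so $\beta_1,\dots,\beta_l$ span $V^*$. For the path starting at $T_{j-1}$, the simple module at $X_j$ is torsion-free from the first step on. Therefore
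\begin{equation}\label{e:sign}
\beta_j([Z])\leq0\qquad\text{for }Z\in\add T_i,\quad j\leq i<j+l.
\end{equation}

By the mutation rule, the exchange matrices of all $T_k$ represent one skew-symmetric map $B:V^*\to V$, and $B\beta_k=[E_k']-[E_k]$. For $j-l<i<j$ put $c_{ij}=\beta_j(B\beta_i)$. Skew-symmetry and \eqref{e:sign} give
\begin{equation}\label{e:c}
c_{ij}=c_{j,i+l},\qquad c_{ij}\geq\beta_{j-l}([E_i]).
\end{equation}

Let $M$ be rigid, let $\theta_k\in V$ be its index with respect to $T_k$, and put $y_k=\beta_k(\theta_{k-1})$. The transformation rule for indices \cite[Section 3]{DK} reads $\theta_k=\theta_{k-1}+[y_k]_+B\beta_k$. Hence $y_k=\beta_k(\theta_k)$ and
\begin{equation}\label{e:rec}
y_j=-y_{j-l}+\sum_{j-l<i<j}c_{ij}[y_i]_+.
\end{equation}
Also $|y_j|\leq\dim\Hom_\cC(X_j,M)+\dim\Hom_\cC(M,\Sigma X_j)$. Filtering by line bundles and simple sheaves shows that this bound grows at most linearly in $j$.

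\smallskip\noindent\textbf{Step 2: growth.}
Suppose there is a sequence of such paths with pairwise distinct quivers $Q_{T_0}$. Identify $V$ with $\Z^n$ using $T_0$. By Lemma \ref{l:trap}(2), we may pass to a subsequence on which all $\beta_k$ and $[E_k]$ are constant. By \eqref{e:c}, we may also assume that each $c_{ij}$ is constant or tends to $+\infty$.

Call $j$ \emph{heavy} if some $c_{ij}$ tends to infinity. By \eqref{e:c} this is equivalent to some $c_{jk}$ tending to infinity. Since $B$ is unbounded, there is a heavy index $h$. Take $M=X_h$, so that $y_h=1$. By \eqref{e:sign} and descending induction, $\theta_j=[X_h]$ for $h-l\leq j<h$. So these $y_j$ do not depend on the path.

Put $m_j=\max\{|y_i|:h-l\leq i\leq j\}$. By \eqref{e:rec} there is a constant $D\geq m_h$, independent of the path, with the following properties for $j>h$:
\begin{itemize}
\item $y_j\geq-Dm_{j-1}$, and $|y_j|\leq Dm_{j-1}$ unless $j$ is heavy;
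\item $y_j\geq c_{ij}[y_i]_+-Dm_{j-1}$ for $j-l<i<j$.
\end{itemize}
Call $i\geq h$ a \emph{peak} if it is heavy and $m_i\leq Dy_i$. Then $h$ is a peak. If $j>h$ is not a peak, the first property gives $m_j\leq Dm_{j-1}$.

Fix a path on which all the unbounded $c_{ij}$ exceed $R=2(1+D)D^{l+1}$. Given a peak $i$, choose $j\in(i,i+l)$ with $c_{ij}\geq R$. The second property gives $(1+D)m_j\geq Rm_i/D$. The last peak $i'$ in $[i,j]$ therefore satisfies $m_{i'}\geq D^{-l}m_j\geq2m_i$. Iterating, we see that $m_j$ grows exponentially. This contradicts Step 1.
\end{proof}

\subsection{Recurrent paths}
Call a path of ascents in a block \emph{$b$-recurrent} if its middle terms $E$ are basic and no summand survives $b$ consecutive steps.

\begin{lemma}\label{l:matrix}
Let $C$ be a nonnegative real square matrix with $C_{ij}C_{ji}=0$ for all $i,j$. Suppose that $\zeta C+\bar\zeta C^T$ has at most one negative eigenvalue for $\zeta=1$ and for some $\zeta$ with $|\zeta|=1$ and $\zeta^4\neq1$. Then any two rows of $C$ are proportional or have disjoint supports.
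\end{lemma}
\begin{proof}
Assume $C\neq0$. The matrix $G=C+C^T$ has trace zero and one negative eigenvalue $-\lambda$. By Perron--Frobenius its largest eigenvalue is at least $\lambda$. So its only nonzero eigenvalues are $\pm\lambda$, and $G=aa^T-a'a'^T$ with $a\geq0$. As the diagonal vanishes, $a'_i=\pm a_i$. Hence $G=uv^T+vu^T$ for vectors $u,v\geq0$ with disjoint supports.

The matrix $\zeta C+\bar\zeta C^T$ is thus bipartite. Its off-diagonal block is $(u_iv_j\zeta^{e_{ij}})$, where $e_{ij}=1$ if $C_{ij}>0$ and $e_{ij}=-1$ if $C_{ji}>0$. The rank of this block is the number of negative eigenvalues, so it is one. Since $\zeta^4\neq1$, we get $e_{ij}+e_{i'j'}=e_{ij'}+e_{i'j}$. So $e_{ij}$ depends on only one of its indices, say $i$. Then $C=u'v^T+vu''^T$, where $u=u'+u''$ and $u',u'',v$ have disjoint supports.
\end{proof}

\begin{lemma}\label{l:recurrent}
Fix $\X$ and $b$. Then $\dim\End T_0$ is bounded over all $b$-recurrent paths $T_0,\dots,T_{nb}$ in all blocks.
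\end{lemma}
\begin{proof}
We first claim that $\Hom(T_{nb},T_0)=0$. Otherwise $T_{nb}$ maps nontrivially to a summand $Z_0$ of $T_0$. The map factors through the $\Fac T_b$-torsion part of $Z_0$. This is a proper subobject, and it lies in $\add T_b$ by \eqref{e:sub}. Repeating the argument, we find indecomposable summands $Z_i$ of $T_{ib}$ with $Z_n\subsetneq\dots\subsetneq Z_0$. For $i<j$ we have $\Ext^1(Z_i,Z_j)=0$, and $\Hom(Z_i,Z_j)=0$ because $\End Z_i=K$. This is an exceptional sequence of length $n+1$, which is impossible.

Next, for $\zeta$ on the unit circle and close to $1$, the Hermitian part of $\zeta\langle-,-\rangle$ on $K_0(\X)\otimes\mathbb C$ has at most one negative eigenvalue. Indeed, the classes of rank zero form a hyperplane spanned by mutually orthogonal tubes. On a tube of rank $m$, the Euler matrix is the identity minus a cyclic permutation. So the eigenvalues are $\operatorname{Re}\zeta(1-\eta)$ with $\eta^m=1$, and these are nonnegative. The bound passes to subspaces and to limits.

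Suppose now that $\dim\End T_0\to\infty$ along a sequence of paths. Use the summands of $T_0$ as a basis of the Grothendieck group of the block. As middle terms are basic, we may assume that the classes of the summands of each $T_k$ are the same for all paths. We may also assume that the Euler forms, divided by $\dim\End T_0$, converge to a form $f\neq0$. The matrix of $f$ in the basis given by any $T_k$ satisfies the hypotheses of Lemma \ref{l:matrix}.

Let $R_k$ be the set of rays spanned by the nonzero functionals $f(Z,-)$, where $Z$ is a summand of $T_k$. By Lemma \ref{l:matrix}, distinct rays have disjoint supports on $T_k$. Hence $|R_k|$ is the rank of $f$.

Consider the $k$-th step $0\to X\to E\to X^*\to0$. Suppose that $X$ is the only summand of $T_{k-1}$ giving some ray, and choose a summand $Z$ with $f(X,Z)>0$. Then $Z\neq X$ and $f(E,Z)=0$. So $f(X^*,Z)<0$, which is impossible. Thus $R_{k-1}\subseteq R_k$, and all the $R_k$ are equal. It follows that $f(T_{nb},T_0)>0$. But the first claim gives $f(T_{nb},T_0)\leq0$.
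\end{proof}

\subsection{Wild blocks}
The modules in the next lemma are elementary in the sense of \cite{KL}.

\begin{lemma}\label{l:elem}
Suppose that $\sigma(\X)>1$ and that $\md KQ$ is a block with $Q$ wild. After reflecting $Q$ at suitable sources, there is an indecomposable module $M$ with self-extensions all of whose proper submodules are preprojective.
\end{lemma}
\begin{proof}
The lattice $K_0(\X)/\Z\delta$ is the root lattice of the star $\Gamma$ with arms of lengths $p_i-1$. The class of an indecomposable sheaf maps to a root or to zero \cite{CB}. The block lies in $U^\perp$ with $\langle U,\delta\rangle=\rk U>0$, so its Grothendieck group embeds in this root lattice. Since $\sigma(\X)>1$, every extended Dynkin subdiagram of $\Gamma$ has type $\tilde D_4$.

Let $Q'$ be a full extended Dynkin subquiver of $Q$, with null root $d$. Then $d$ is an isotropic root of $\Gamma$. By \cite[Proposition 5.7]{Kac}, some Weyl group element $w$ sends it to a multiple of the null root of a subdiagram $\Gamma'$ of type $\tilde D_4$.

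Let $\alpha$ be a simple root of $Q'$. For $m\geq0$, the vector $w(\alpha+md)$ is a root orthogonal to $wd$. Its support therefore contains no neighbour of $\Gamma'$. This support is connected, and it contains $\Gamma'$ for large $m$. So $w\alpha$ is supported on $\Gamma'$. Hence the finite root lattice of $Q'$ embeds in that of $D_4$, and $Q'$ has type $\tilde A_1$, $\tilde A_2$, $\tilde A_3$ or $\tilde D_4$.

Consequently, if $Q$ is a tree, it is a star with at least four arms. Otherwise it contains a multiple arrow, a triangle or a square. A square consisting of two paths of length two starting at $v$ becomes alternating if we reflect at all predecessors of $v$ and then at $v$. This leaves three cases. Let $P_v$ be the projective spanned by the paths starting at $v$.

\smallskip\noindent\emph{Case 1: an arrow $v\to w$ is parallel to another path.}
Let $M$ be the cokernel of the map $P_w\to P_v$ given by the arrow. It has simple top and projective radical. Moreover $q(M)=2-\dim\Hom(P_w,P_v)\leq0$.

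\smallskip\noindent\emph{Case 2: Case 1 fails, and there are arrows from each of $a,b$ to each of $v,w$.}
Let $M$ be the cokernel of the map $P_v\oplus P_w\to P_a\oplus P_b$ given by the four arrows. There are no other nontrivial paths between these vertices, so $q(M)=0$. The maps from $P_v\oplus P_w$ to $\operatorname{rad}P_a$ and to $\operatorname{rad}P_b$ are split monomorphisms. So both maximal submodules of $M$ are projective. As $M$ is not projective, it is indecomposable.

\smallskip\noindent\emph{Case 3: $Q$ is a star with $r\geq4$ arms, oriented away from its centre $v$.}
Let $M$ be $K^2$ at $v$ and $K$ elsewhere, with surjective maps and $r$ distinct kernels in $K^2$. Then $\End M=K$ and $q(M)=4-r\leq0$. A maximal submodule is isomorphic to $P_v$, or to $P_w\oplus P_v/P_w$ for a neighbour $w$ of $v$. Now $\tau(P_v/P_w)$ is the simple module at $w$. Further applications of $\tau$ move it along the arm to a simple projective. So $P_v/P_w$ is preprojective.
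\end{proof}

\subsection{The main result}

\begin{proposition}\label{p:bounded}
If $\sigma(\X)>1$, the lengths of all maximal green paths of tilting sheaves on $\X$ are bounded by a constant depending only on $\X$.
\end{proposition}
\begin{proof}
Suppose not. By Theorem \ref{t:crit}, maximal green paths contain arbitrarily long runs of ascents.

\smallskip\noindent\textbf{Step 1: reduction to recurrent paths.}
Label summands by $1,\dots,n$, a new summand inheriting the label of the one it replaces. Encode an ascent by the label of $X$ and the set of labels occurring in $E$. The runs give an infinite set of words in a finite alphabet, closed under taking consecutive subwords. By passing to a minimal subshift, we obtain an infinite word whose letters recur with bounded gaps and whose initial segments all come from runs.

For a long run of this kind, let $U$ be the sum of the summands whose labels are never mutated in the infinite word. A summand in $\Fac U$ cannot be removed by an ascent that keeps $U$. So, after discarding the end of the run, no summand outside $U$ lies in $\Fac U$. By \eqref{e:sub}, the trace of $U$ in $T_k$ then lies in $\add U$. Thus $\bar T_k$ is the image of $T_k$ under the left adjoint of $\der(U^\perp)\subset\der(\coh\X)$. In particular, the $\bar T_k$ are tilting objects, and the exchange sequences pass to $U^\perp$. By Lemma \ref{l:trap} and rotation, all pairs $(\bar T_i,\bar T_k)$ with $i<k$ satisfy $(*)$.

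Pass to a subsequence of runs on which the partition of the labels into blocks is constant, and keep one block. We obtain a number $b$ and, for each $s$, a $b$-recurrent path $T^s_0,\dots,T^s_{s+nb}$ in a block $\cH^s$. All its pairs satisfy $(*)$. Identify the groups $K_0(\cH^s)$ using the summands of $T_0^s$. Then the class $t_k$ of $T_k^s$ is independent of $s\geq k$.

By Lemma \ref{l:recurrent}, $\dim\End T_k^s$ is bounded for $k\leq s$, uniformly in $k$ and $s$. So we may assume that the Euler form is independent of $s$. We may also assume that the $\cH^s$ are all module categories, or all categories of sheaves of one weight type.

\smallskip\noindent\textbf{Step 2: the blocks are not wild module categories.}
The $t_k$ are pairwise distinct, since they are indices of distinct rigid objects. As $q(t_k)$ is bounded, a limit point $\xi$ of $t_k/\|t_k\|$ satisfies $q(\xi)=0$. Also $\langle P,\xi\rangle\geq0$ for each indecomposable summand $P$ of $T_0^s$.

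The vector $\xi$ is radical. This is clear if $q$ is semidefinite. For a wild weighted projective line, Lemma \ref{l:cartan} gives $\rk\xi=0$, so $\xi\in\mathbb R\delta$.

For each $s$ we shall find a module $M$ with self-extensions over $A=\End T_0^s$, with class independent of $s$, such that
\begin{equation}\label{e:trap}
\langle\xi,N\rangle<0<\langle\xi,M/N\rangle\qquad\text{for all submodules }0\neq N\subsetneq M.
\end{equation}
Only finitely many classes $[N]$ can occur. So \eqref{e:trap} remains true, for all $s$, with a suitable $t_k$ in place of $\xi$. For $s\geq k$ this contradicts $(*)$.

\smallskip\noindent\emph{Case 1: the ray of $\xi$ contains a primitive lattice vector $d$.}
There is a quasi-simple object of class $\pm d$ in a homogeneous tube of $\cH^s$. From any indecomposable object outside that tube, at most one of $\Hom$ and $\Ext^1$ to this object is nonzero. Since $\langle P,d\rangle\geq0$ for all $P$, this object or its suspension is an $A$-module $M$ of class $d$.

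An indecomposable summand $N_0$ of $N$ maps nontrivially to $M$. It is not a shift of an object of the tube, because its dimension vector is smaller than $d$. Hence $\langle N_0,d\rangle>0$. As $d$ is radical, \eqref{e:trap} follows.

\smallskip\noindent\emph{Case 2: the ray of $\xi$ is irrational.}
Then $\cH^s$ is tubular. Its type is $(2,2,2,2)$, because $\sigma(\X)>1$. Irrationality gives $\langle P,\xi\rangle>0$ for all $P$. By continued fractions, the radical lattice has a basis $d_-,d_+$ with $\langle d_-,d_+\rangle>0$ and $\langle P,d_\pm\rangle>0$ such that, after rescaling,
\[
\xi=d_-+\mu d_+,\qquad \tfrac12<\mu<2.
\]
Applying an autoequivalence, we may assume that $d_-=[\cO]+[\tau\cO]$ and $d_+=\delta$. Then $\langle\xi,N\rangle=\deg N-\mu\rk N$. Each $P$ has positive rank and negative degree. As $A$ is connected, $T_0^s$ is a tilting bundle after an even shift.

Let $M$ be a homogeneous quasi-simple bundle of class $d_-+d_+$. It has rank and degree $2$, and it is an $A$-module. Put $N'=M/N$. As in Case 1, no summand of $N$ or $N'$ lies in the tube of $M$. So the summands of $N$ are bundles of slope less than $1$. Those of $N'$ are sheaves of slope greater than $1$ or suspensions of bundles of negative slope. Hence
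\[
\rk N\geq1,\qquad \deg N<\rk N,\qquad \deg N'\geq1.
\]
It follows that $\deg N\leq1$, and so $\deg N\leq\frac12\rk N$. Also $\rk N'\leq1$, and $\rk N'=1$ forces $\deg N'\geq2$. This proves \eqref{e:trap}.

\smallskip\noindent\textbf{Step 3: the blocks are wild module categories.}
A mutation class contains only finitely many acyclic quivers \cite[Corollary 4]{CK}. So we may assume that $\cH^s=\md KQ$ for a fixed $Q$. Let $\cC_Q$ be its cluster category.

We use the following facts \cite{Kerner}. For nonzero regular modules $R,R'$ and $m\gg0$,
\begin{equation}\label{e:wild}
\Hom(\tau^mR,R')=0,\qquad\Hom(R,\tau^mR')\neq0.
\end{equation}
Moreover, almost all modules in a $\tau$-orbit are sincere. Consequently, for any indecomposable $Z,Z'\in\cC_Q$, we have $\Ext^1_{\cC_Q}(\tau^mZ',Z)\neq0$ for $|m|\gg0$.

By Lemma \ref{l:cartan}, the $T_k^s$ with $k\leq s$ have finitely many quivers. So they lie within a bounded number of mutations of cluster-tilting objects with acyclic quiver. The latter are slices of the transjective component and form finitely many $\tau$-orbits. Hence the $T_k^s$ lie in finitely many $\tau$-orbits of $\cC_Q$.

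Order the three types of indecomposable modules as preprojective, regular, preinjective. An ascent never lowers the type of the exchanged summand, so types change at most $2n$ times along a path. Hence there are pairs $(S,S')=(T_i^s,T_k^s)$, $i<k$, with the same types, such that $S$ lies in a fixed $\tau$-orbit and $S'\cong\tau^mS$ in $\cC_Q$ with $|m|$ arbitrarily large.

Suppose that two different types occur. Take summands $Z$ of $S$ and $Z'$ of $S'$ with $Z'$ of lower type. Then $\Ext^1(Z',Z)=0$, and $\Ext^1(Z,Z')=0$ since $S'\in\Fac S$. This is impossible for large $|m|$. So only one type occurs, and $S'\cong\tau^mS$ in $\der(KQ)$.

Property $(*)$ is invariant under derived equivalences. We may therefore assume that $Q$ carries the module $M$ of Lemma \ref{l:elem}, and that $S$ is a fixed regular or preprojective tilting module. The module $M$ is regular. Note that $\Hom(\tau^mS,\tau S)=0$, because $\Hom(S,\Sigma S')=0$. Put $A=\End S$.

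\smallskip\noindent\emph{Case 1: $S$ is regular.}
By \eqref{e:wild}, $m\to+\infty$. Fix $j$ so large that $\tau^jM\in\Fac S$, and then take $m$ so large that $\Hom(S',\tau^jM)=0$. Apply $(*)$ to $\tau^jM$. We have $\Hom(S',N)=0$, hence $\Hom(S',\Sigma N)\neq0$, hence $\Hom(S',N')=0$.

An $A$-module killed by $\Hom(S',-)$ is a regular $KQ$-module. Indeed, a summand $\Sigma N_1$ would satisfy $\Ext^1(S',N_1)=0=\Hom(S',N_1)$, so it vanishes. A summand in $\Fac S$ is not preprojective, and it is not preinjective because $\Fac S'$ contains all preinjectives. Thus $N$ and $N'$ are regular. Then $\tau^{-j}N$ is a nonzero proper regular submodule of $M$, a contradiction.

\smallskip\noindent\emph{Case 2: $S$ is preprojective.}
Now $m\to-\infty$. The indecomposable modules $N_1$ with $\Hom(S,N_1)=0$ are preprojective and finite in number. Fix $j\geq0$ such that all the objects $\tau^j\Sigma N_1$ are $KQ$-modules. Apply $(*)$ to the $A$-module $\tau^{-j}M$. The summands of $N$ are preprojective or regular.

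Suppose that $N_0$ is a regular summand, and let $C\neq0$ be the cokernel of $N_0\to\tau^{-j}M$ in $\md A$. It has no preprojective summand, so $\tau^jC$ is a $KQ$-module. Then $0\to\tau^jN_0\to M\to\tau^jC\to0$ is exact in $\md KQ$, contrary to the choice of $M$.

So $N$ is one of finitely many preprojective modules. For $m\ll0$ we get $\Hom(S',N)=0$, and hence $\Hom(S',\Sigma N)\neq0$. On the other hand, $\Ext^1(S',\tau^{-j}M)=0$ gives $\Hom(S',\Sigma N')=0$, and hence $\Hom(S',N')\neq0$. This contradicts $(*)$.
\end{proof}

\begin{theorem}\label{t:main}
Let $\X$ be a weighted projective line with weights $p_1\geq p_2\geq p_3\geq\cdots$, and put $\sigma(\X)=1/p_1+1/p_2+1/p_3$.
\begin{enumerate}
\item If $\sigma(\X)>1$, then only finitely many quivers in $\mut(\X)$ have a maximal green sequence, and each of them has only finitely many.
\item If $\sigma(\X)\leq1$, then $Q_{\Ts}$ has infinitely many maximal green sequences.
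\item Infinitely many quivers in $\mut(\X)$ have a maximal green sequence if and only if $\X$ is wild and $\sigma(\X)\leq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Propositions \ref{p:bounded} and \ref{p:length}. Part (2) follows from Proposition \ref{p:long}.

If $\X$ is not wild, then $\mut(\X)$ is finite \cite[Proposition 3.7]{FG2}. Together with (1), this gives the necessity in (3).

Conversely, let $\X$ be wild with $\sigma(\X)\leq1$. By Proposition \ref{p:long}, tilting sheaves $T$ of unbounded rank lie on maximal green paths. By rotation, each such $Q_T$ has a maximal green sequence. By Lemma \ref{l:cartan}, there are infinitely many of these quivers.
\end{proof}

\end{document}
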